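\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{quest}[theo]{Question}

\newcommand{\FF}{{\cal F}}
\newcommand{\CC}{{\cal C}}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1:}\,}
\newcommand{\done}{\hfill $\Box$\medskip}

\begin{document}
\title{Graph-Codes for Subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $d_H(n)$ be the largest fraction of the graphs on $n$ labelled
vertices that can be chosen so that no two of them differ by a copy of
$H$. Alon determined the order of magnitude of $d_H(n)$ for stars and
matchings, and Bshouty did so for complete bipartite graphs. We
determine it for all long subdivisions of graphs with a vertex of odd
degree: if $H$ has an even number of edges and is obtained from a graph
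with $2k>0$ vertices of odd degree by replacing each edge with a path of
length at least $50$, then $d_H(n)=\Theta(n^{-k})$. It is enough to
subdivide a single edge many times if the vertices of odd degree are far
apart and lie in no triangle. For long subdivisions of graphs with all
degrees even, the exponent is instead proportional to the number of
edges. The upper bounds follow from one criterion, which also yields
those of Alon and Bshouty.
\end{abstract}

\section{Introduction}

\subsection{The problem}

For graphs $G_1,G_2$ on $[n]=\{1,\ldots,n\}$, write $G_1+G_2$ for their
symmetric difference, formed by the edges that lie in exactly one of
them. Fix a graph $H$ with at least one edge. An {\em $H$-code} is a
family of graphs on $[n]$ in which no sum of two members is a copy of
$H$, isolated vertices being ignored. Let $d_H(n)$ be the largest size
of an $H$-code divided by $2^{\binom n2}$. This parameter was introduced
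by Alon \cite{Al}, following the study of related codes in \cite{AGKMS}.

If $H$ has an odd number of edges then $d_H(n)=1/2$ for all large $n$.
Alon asked whether $d_H(n)$ tends to $0$ for every other $H$. His main
result is that
$$
d_{K_{1,2k}}(n)=\Theta_k(n^{-k})
\quad\mbox{and}\quad
d_{M_{2k}}(n)=\Theta_k(n^{-k}),
$$
where $M_{2k}$ is the matching with $2k$ edges. Bshouty \cite{Bs}
extended the first statement to all complete bipartite graphs with an
even number of edges: the order is $n^{-k}$, where $2k$ is the largest
even part size. These upper bounds come from the forbidden intersection
theorem of Frankl and F\"uredi \cite{FF}. They rely on $H$ being a union
of $2k$ identical pieces.

Less precise bounds are known for other graphs. Alon proved that
$d_H(n)=O(1/n)$ when $H$ consists of two copies of a graph glued along
an independent set, and Conlon, Lee and Versteegen \cite{CLV} proved the
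same for all positive graphs. Versteegen \cite{Ve} bounded the density
of {\em linear} $H$-codes, those closed under addition, by
$O(n^{-1/(v(H)-2)})$ for graphs with an even decomposition. This class
includes every $K_4$-free graph with an even number of edges.

Call a vertex {\em odd} if its degree is odd. When $H$ has $2k>0$ odd
vertices, applying a BCH code to the parities of the degrees gives an
$H$-code of density $\Omega(n^{-k})$. This is optimal for $K_{1,2k}$. It
is not optimal for $M_{2k}$, which has $4k$ odd vertices.

\begin{quest}
\label{q1}
For which graphs $H$ with $2k>0$ odd vertices is
$d_H(n)=\Theta(n^{-k})$?
\end{quest}

\subsection{Results}

We show that this holds for every long subdivision, with no assumption
of symmetry. The underlying multigraph $G$ below may have loops and
need not be connected.

\begin{theo}
\label{t1}
Let $G$ be a multigraph with $2k>0$ odd vertices. Let $H$ be obtained by
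replacing each edge of $G$ with a path of length at least $50$, the
lengths being otherwise arbitrary. If $H$ has an even number of edges,
then
$$
d_H(n)=\Theta_H(n^{-k}).
$$
\end{theo}

A {\em thread} is a path, whose two ends may coincide, in which every
internal vertex has degree $2$. The next result needs only one long
thread, and allows dense parts such as large cliques.

\begin{theo}
\label{t2}
For every $m$ there is an $L$ with the following property. Let $H$ be a
graph with an even number of edges, all but at most $m$ of which lie on
one thread of length at least $L$. Suppose that $H$ has $2k>0$ odd
vertices, that any two of them are at distance at least $4$, and that
none lies in a triangle. Then $d_H(n)=\Theta_H(n^{-k})$.
\end{theo}

In Theorem \ref{t1} the exponent does not depend on the lengths of the
paths. This changes when there are no odd vertices.

\begin{theo}
\label{t3}
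Let $H$ be obtained from a multigraph with no odd vertices by replacing
each edge with a path of length at least $50$. If the number $e$ of
edges of $H$ is even, then
$$
n^{-e}\leq d_H(n)\leq O_H\bigl(n^{-\lfloor e/60\rfloor}\bigr).
$$
\end{theo}

Some graphs with short threads can be handled as well.

\begin{prop}
\label{p4}
If $H$ is a disjoint union of $k$ paths of positive even lengths, then
$d_H(n)=\Theta_H(n^{-k})$.
\end{prop}

\noindent
{\bf Remark:}\, All the upper bounds hold for arbitrary codes. The
matching lower bounds are attained by linear codes, so in Theorems
\ref{t1} and \ref{t2} and Proposition \ref{p4} the least co-dimension of
a linear $H$-code is $k\log_2 n+O_H(1)$.
\medskip

The main tool is Theorem \ref{crit}. It gives $d_H(n)=O(n^{-k})$
whenever all edges of $H$ can be cancelled by merging vertices, $k$ at a
time, under certain rules. The upper bounds of \cite{Al} and \cite{Bs}
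for stars, matchings and complete bipartite graphs are cases in which
one or two steps suffice. A merge generalizes the inverse of the gluing
operation of \cite{Al}, and repeated merging is similar in spirit to the
even decompositions of \cite{Ve}. The proof of the criterion uses
F\"uredi's delta-system method \cite{Fu}.

\section{Proofs}

\subsection{Upper bounds}

A {\em position} is a graph in which every vertex is marked {\em fresh}
or {\em used}. Let $v$ be any vertex and let $w\neq v$ be a fresh vertex
not adjacent to $v$. The {\em merge} $v\to w$ deletes $v$ and, for each
neighbour $u$ of $v$, adds the edge $uw$ if it is absent and removes it
if it is present. The vertex $w$ and all former neighbours of $v$ become
used. The {\em degree} of the merge is the degree of $v$. A merge
preserves the parity of the number of edges. A merge of even degree also
preserves the parity of the degree of every remaining vertex.

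A {\em $k$-step} consists of $k$ simultaneous merges $v_i\to w_i$ of the
same positive degree. Here the $2k$ vertices $v_i,w_i$ are distinct, and
none of them is adjacent to any $v_j$.

A {\em reduction} of $H$ starts from $H$ together with any number of
extra isolated vertices, all vertices being fresh, and reaches an
edgeless graph by a sequence of merges. Following the merges, each
vertex $v$ ends up as a vertex $\lambda(v)$ of the final graph, called
its {\em label}. The target of a merge must be fresh beforehand and is
used afterwards, so two used vertices can never be brought together.
Hence
\begin{equation}
\label{e1}
\mbox{in each position, distinct used vertices have distinct labels.}
\end{equation}

Fix a linear order on the labels. A $k$-step of degree $d$ is
{\em homogeneous} if the neighbours of each $v_i$ can be listed as
$u_{i,1},\ldots,u_{i,d}$ so that, putting $u_{i,0}=v_i$, the relation
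($<$, $=$ or $>$) between $\lambda(u_{i,a})$ and $\lambda(u_{j,b})$
depends only on $a$, $b$ and the relation between $i$ and $j$. Call $H$
{\em $k$-reducible} if it has a reduction consisting of $k$-steps, all
of which are homogeneous for one order of the labels.

\begin{theo}
\label{crit}
If $H$ is $k$-reducible, then $d_H(n)=O_H(n^{-k})$.
\end{theo}

For example, $K_{s,2k}$ is reduced by one $k$-step, which merges half of
the part of size $2k$ into the other half. The matching with edges
$a_ib_i$ and $a_i'b_i'$, $1\leq i\leq k$, is reduced by the step
$a_i\to a_i'$ followed by the step $b_i\to b_i'$, with the order
$a_1'<b_1'<a_2'<b_2'<\cdots$.

We need the following form of a theorem of F\"uredi. We include its
short proof.

\begin{lemma}[\cite{Fu}]
\label{lfu}
For all $r,M\geq 1$ there is a $c>0$ such that every finite family $\FF$
of $r$-tuples has a subfamily $\FF^*$ with $|\FF^*|\geq c|\FF|$ and the
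following property. Suppose that some two distinct members of $\FF^*$
agree on exactly the set $J$ of coordinates. Then for every $s\in\FF^*$
there are $M$ members of $\FF^*$ that agree with $s$ on $J$ and differ
pairwise in every coordinate outside $J$.
\end{lemma}

\pf{Proof}
Say that $J$ {\em occurs} in a family if two distinct members agree
exactly on $J$. A {\em $J$-class} consists of all members with given
values on $J$. It is {\em poor} if it has no $M$ members that differ
pairwise in every coordinate outside $J$. As long as the current family
has a nonempty poor $J$-class for some $J$ occurring in $\FF$, delete
that class. If at least half of $\FF$ survives, take the survivors as
$\FF^*$.

Otherwise the deleted $J$-classes for a single $J$ contain at least
$|\FF|/2^{r+1}$ members. In each of these classes take a maximal
collection of members that differ pairwise in every coordinate outside
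$J$. It has fewer than $M$ members, and every member of the class agrees
with one of them in a coordinate outside $J$. So at least a fraction
$1/(Mr)$ of the class has a common value in one coordinate outside $J$.
Keep only this part of each deleted $J$-class. Different classes have
different values on $J$, so $J$ does not occur in the resulting family,
whose size is at least $|\FF|/(2^{r+1}Mr)$. Now start again with this
family. The number of occurring sets drops each time, and so
$c=(2^{r+1}Mr)^{-2^r}$ will do. \done

\pf{Proof of Theorem \ref{crit}}
Let $F_0,F_1,\ldots,F_p$ be the positions before and after the $k$-steps
of the reduction. Put $h=|V(F_p)|$ and $M=|V(F_0)|+1$, and let $N$ be
sufficiently large in terms of $h$. Take disjoint sets
$V_1,\ldots,V_N\subset[n]$ of size $q=\lfloor n/N\rfloor$. Let $\CC$ be
a family of graphs on $[n]$.

A {\em state} is a pair $(X,z)$ with $X\in\CC$ and
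$z\in V_1\times\cdots\times V_N$. For a graph $E$ on $[N]$, let $E(z)$
be the graph with edges $z_iz_j$, $ij\in E$. Encode a state by the tuple
consisting of $z_1,\ldots,z_N$ and of the graphs $X+E(z)$ for all graphs
$E$ on $[N]$. Lemma \ref{lfu} gives a set $\Omega$ of at least
$c|\CC|q^N$ states, where $c>0$ is independent of $n$. We show that if
\begin{equation}
\label{e2}
c|\CC|q^N>2^{\binom n2}q^{N-k},
\end{equation}
then $\CC$ is not an $H$-code. This implies the theorem.

Let $E$ be a graph on $[N]$ and let $\emptyset\neq D\subset[N]$. Call
$(E,D)$ {\em open} if $\Omega$ contains states $(X,z)$ and $(X',z')$
with $X+E(z)=X'+E(z')$ such that $z$ and $z'$ differ in exactly the
coordinates of $D$. An open pair has the following property.
\begin{itemize}
\item[$(*)$]
For every $(X,z)\in\Omega$ and every $B\subset[n]$ with $|B|<M$, there
is an $(X',z')\in\Omega$ such that $X'+E(z')=X+E(z)$, $z'_t=z_t$ for
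$t\notin D$, and $z'_t\notin B$ for $t\in D$.
\end{itemize}
Indeed, apply Lemma \ref{lfu} to the set of coordinates on which the two
states witnessing openness agree. This gives $M$ states that satisfy the
first two conditions and differ pairwise in each $z_t$, $t\in D$. Since
the sets $V_t$ are disjoint, each element of $B$ excludes at most one of
these states.

The {\em support} of $(E,D)$ consists of $D$ and the ends of the edges
of $E$. For each $j\leq h$, colour every $j$-subset of $[N]$ by the
collection of open pairs with this support, transferred to $[j]$ by the
increasing bijection. The number of colours depends only on $h$. By
Ramsey's theorem, if $N$ is large enough then there is an $h$-set
$I\subset[N]$ on which each of these colourings is constant. Thus of two
order-isomorphic pairs supported in $I$, both are open or neither is.
Identify the labels with the elements of $I$, preserving the order.

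Consider one $k$-step $v_i\to w_i$ of the reduction, and let $N_i$ be
the neighbourhood of $v_i$. After the step, the vertices $w_i$ and the
members of the sets $N_i$ are used. By (\ref{e1}), the labels
$\lambda(v_i)=\lambda(w_i)$ are distinct and lie outside
$\bigcup_j\lambda(N_j)$. For $S\subset[k]$ put
$D_S=\{\lambda(v_i):i\in S\}$, and let $E_S$ be the union, over
$i\in S$, of the stars with centre $\lambda(v_i)$ and leaves
$\lambda(N_i)$. Write $D=D_{[k]}$ and $E=E_{[k]}$.

We claim that $(*)$ holds for $(E,D)$. By (\ref{e2}), two distinct
states in $\Omega$ have the same graph $X+E(z)$ and the same values
$z_t$ for all $t\notin D$. Their vectors $z$ differ exactly on $D_S$ for
some nonempty $S$. The stars with indices outside $S$ are the same in
both states, so $(E_S,D_S)$ is open. As the step is homogeneous,
$(E_{S'},D_{S'})$ is order-isomorphic to $(E_S,D_S)$ whenever
$|S'|=|S|$, and is therefore open too. Apply $(*)$ successively to such
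pairs, with the same $B$, for sets $S'$ that cover $[k]$. Each
application preserves $X+E(z)$ and all $z_t$ with $t\notin D$, and at
the end every $z_t$ with $t\in D$ lies outside $B$. This proves the
claim.

Fix $(X^0,z^0)\in\Omega$. We prove by downward induction on $j$ that
there are a state $(X,z)\in\Omega$ and an injection
$\phi:V(F_j)\to[n]$ such that
\begin{equation}
\label{e3}
X+X^0=\phi(F_j),\quad\mbox{and}\quad
\phi(u)=z_{\lambda(u)}\ \mbox{ for every used vertex $u$ of $F_j$.}
\end{equation}
For $j=p$ take $(X^0,z^0)$ and $\phi(u)=z^0_{\lambda(u)}$. Suppose that
(\ref{e3}) holds for $F_{j+1}$, and let $(E,D)$ correspond to the step
from $F_j$ to $F_{j+1}$. Apply $(*)$ with $B=\phi(V(F_{j+1}))$ to get
$(X',z')$, and extend $\phi$ by $\phi(v_i)=z'_{\lambda(v_i)}$. The
extension is injective. The graph $E(z)$ consists of the stars joining
$\phi(w_i)$ to $\phi(N_i)$, and $E(z')$ consists of those joining
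$\phi(v_i)$ to $\phi(N_i)$. Hence
$$
X'+X^0=\phi(F_{j+1})+E(z)+E(z')=\phi(F_j).
$$
A used vertex $u$ of $F_j$ other than the $v_i$ is also used in
$F_{j+1}$, and is not one of the $w_i$. By (\ref{e1}) its label is not
in $D$, so $\phi(u)=z_{\lambda(u)}=z'_{\lambda(u)}$. This completes the
induction. For $j=0$, (\ref{e3}) gives two members of $\CC$ whose sum is
a copy of $H$. \done

\pf{Proof of Proposition \ref{p4}, upper bound}
A path $p_0p_1\ldots p_{2s}$ is erased by the merges
$p_0\to p_2\to\cdots\to p_{2s}$, each of degree $1$. If the path is not
one of the longest, first let $p_0$ pass through extra isolated
vertices, so that all $k$ paths need the same number of merges. Perform
the merges on all the paths simultaneously. Order the labels so that
those of each path form an interval whose last element is $p_{2s}$.
Every step is then homogeneous, and Theorem \ref{crit} applies. \done

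The other upper bounds are proved in Section 3.

\subsection{Lower bounds}

The next construction uses BCH codes as in \cite{Al}. The version based
on degrees appears in \cite{Bs} for complete bipartite graphs.

\pf{Proof of the lower bounds in Theorems \ref{t1} and \ref{t2} and
Proposition \ref{p4}}
In each case $H$ has exactly $2k>0$ odd vertices. Let
$s=\lceil\log_2(n+1)\rceil$. The parity check matrix of a binary BCH
code with designed distance $2k+1$ (see \cite{MS}) provides
$b_1,\ldots,b_n\in Z_2^{ks}$ such that no nonempty set of at most $2k$
of them has sum zero. The linear map
$$
X\mapsto\sum_{ij\in E(X)}(b_i+b_j)=\sum_{i\ {\rm odd\ in}\ X}b_i
$$
is nonzero on every copy of $H$. Its kernel is an $H$-code of density at
least $2^{-ks}\geq(2n)^{-k}$. \done

\pf{Proof of Theorem \ref{t3}, lower bound}
The graph $H$ has at most $e$ non-isolated vertices, so it has fewer
than $n^e$ copies on $[n]$. Choosing codewords greedily gives density at
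least $n^{-e}$. \done

\section{Reducing subdivided graphs}

The difficulty in using Theorem \ref{crit} is that each step needs $k$
merges of the same kind. We first split off from the threads a supply of
short cycles. These provide $k-1$ companions for any merge of even
degree, so such merges can be made one at a time. Only the odd vertices
then require a true $k$-step.

\subsection{Companions}

For even $d\geq2$, a {\em window of order $d$} is a sequence
$t_0,t_1,\ldots,t_{2d+3}$ of consecutive internal vertices of a thread.
To {\em cut} a window of fresh vertices is to perform the merges
$$
t_1\to t_{2d+3}\quad\mbox{and then}\quad t_2\to t_{2d+2}.
$$
This detaches the cycle $t_3t_4\ldots t_{2d+2}$ of length $2d$, in which
only $t_3$ and $t_{2d+2}$ are used. On the thread the window is replaced
by the two adjacent used vertices $t_0,t_{2d+3}$, which we call its
{\em trace}. The thread loses an even number of edges.

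\begin{lemma}
\label{lcomp}
Let $k\geq1$ and let $\Delta\geq2$ be even. Suppose that $H$ contains
pairwise disjoint windows, $(d+1)k$ of order $d$ for each even $d$ with
$2\leq d\leq\Delta$. Let $H^-$ be the position obtained by cutting them
all and omitting the detached cycles. Suppose that $H^-$ can be made
edgeless by single merges of positive even degree at most $\Delta$,
together with at most one $k$-step. Assume that this step, if present,
merges leaves $o_i'\to o_i$ whose neighbours $c_i$ are distinct, that
the vertices $o_i',o_i,c_i$ lie in no trace, and that no vertex of a
trace is deleted before this step. Then $H$ is $k$-reducible.
\end{lemma}

\pf{Proof}
The detached cycle of a window of order $d$ will be erased in two
stages. The {\em loading} stage consists of the merges
$$
t_{2d+2}\to t_6\to t_{10}\to\cdots\to t_{2d-2},
$$
and is empty if $d=2$. It produces a vertex, the {\em companion},
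adjacent to precisely the $d$ vertices $t_3,t_5,\ldots,t_{2d+1}$. The
{\em unloading} stage merges the companion successively into
$t_4,t_8,\ldots,t_{2d}$, after which no edge of the cycle remains.
Between the stages the companion may be merged any number of times into
extra isolated vertices, which does not change the shape of its
component. All these merges are legal, because the vertices being merged
are adjacent only to vertices $t_j$ with $j$ odd. The cycle contributes
$d+1$ {\em private} labels: $t_3,t_5,\ldots,t_{2d+1}$ and the label
$t_{2d}$ of the companion.

The remaining labels, the {\em main} ones, are determined by the given
reduction of $H^-$. Consider the pairs of labels of the traces and, if
the $k$-step is present, the pairs $\lambda(c_i),\lambda(o_i)$. All the
vertices concerned are simultaneously present and used: just after that
step or, if it is absent, in $H^-$ itself. By (\ref{e1}) their labels
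are distinct. Number the windows, and order the main labels so that each
of these pairs is consecutive, with $\lambda(t_0)<\lambda(t_{2d+3})$ and
$\lambda(c_i)<\lambda(o_i)$. Let the pairs of the windows increase with
the number of the window, and the other pairs increase with $i$.

Place all private labels after the main ones, those of each window
forming an interval, and these intervals again increasing with the
number of the window. Divide the windows of order $d$ into $d+1$ groups
of size $k$. In a window of the $r$-th group let
$t_3<t_5<\cdots<t_{2d+1}$, and let the label of the companion be the
$r$-th smallest of the $d+1$ private labels.

We now reduce $H$. Group by group, cut and load the $k$ windows of the
group simultaneously. These are homogeneous $k$-steps by the choice of
the order. Next follow the given reduction of $H^-$. Its $k$-step, if
any, is homogeneous. When it calls for a single merge $v\to w$ of degree
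$d$, the labels of $v$ and its neighbours are distinct by (\ref{e1}).
Let $\lambda(v)$ be the $r$-th smallest of them. Together with $v\to w$,
merge $k-1$ companions from the $r$-th group of order $d$ into extra
isolated vertices. The $k$ sets of labels involved lie one after another
in the order, and in each the merged vertex has rank $r$. So this is a
homogeneous $k$-step. Finally, group by group, unload the $k$ windows of
the group simultaneously. \done

\subsection{Cycles and odd vertices}

Call a cycle in a position {\em sparse} if it has a fresh vertex, each
maximal run of used vertices on it has at most two vertices, and each
maximal run of fresh vertices has at least three.

\begin{lemma}
\label{lcyc}
A component that is a sparse cycle of even length can be erased by
merges of degree $2$.
\end{lemma}

\pf{Proof}
List the vertices in cyclic order, beginning with a maximal used run if
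there is one. The last three vertices are then fresh. Process all
vertices but the last in turn, maintaining a stack, initially empty,
such that the current cycle is the stack followed by the unprocessed
vertices. If the next vertex $w$ is fresh and the stack ends with three
vertices $a,v,b$, merge $v\to w$. This deletes $v$, isolates $b$ and
joins $a$ to $w$, so the stack now ends with $a,w$. In every other case
put $w$ on the stack. No unprocessed vertex becomes used.

A used vertex raises the height of the stack by one. A fresh vertex
lowers it by one if it is at least $3$, and raises it by one otherwise.
It follows that the height never exceeds $5$, and is at most $3$ from
the second vertex of each fresh run to the end of that run. Once the
height has reached $2$ it never falls below $2$. Before the last vertex
an odd number of vertices have been processed, so the height is odd,
and hence equals $3$. The current cycle is a $4$-cycle $a,v,b,w$ with
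$w$ fresh, and the merge $v\to w$ erases it. \done

The following procedure, used in both Theorem \ref{t1} and Theorem
\ref{t2}, {\em removes the odd vertices} of a position. Suppose that
these are $o_1,\ldots,o_k,o_1',\ldots,o_k'$, that they are pairwise at
distance at least $4$ and lie in no triangle, and that all vertices
within distance $2$ of them are fresh. Let $U$ be the union of the
neighbourhoods of the $o_i'$. These neighbourhoods are disjoint, $U$ is
independent, its vertices have even degree, and none of them is adjacent
to any $o_j$.

For each $i$, set aside one neighbour $c_i$ of $o_i'$ and split the
others into pairs. In each pair merge one vertex into the other. Such a
merge removes two edges at $o_i'$, keeps $U$ independent, and does not
affect any $o_j$ or any other vertex of $U$. So all these merges are
legal and have positive even degree. Now $o_i'$ is a leaf with neighbour
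$c_i$, and $o_i$ is still fresh. Perform the $k$-step $o_i'\to o_i$.
After it all degrees are even. Only vertices within distance $2$ of the
odd vertices have been deleted or have become used, and the maximum
degree has at most doubled.

\subsection{Proofs of the theorems}

The {\em middle} of a thread consists of its internal vertices other
than the first two and the last two.

\pf{Proof of Theorems \ref{t1} and \ref{t3}, upper bounds}
Let $G$ be the underlying multigraph. For Theorem \ref{t3} put
$k=\lfloor e/60\rfloor$; we may assume that $k\geq1$. We verify the
hypothesis of Lemma \ref{lcomp} with $\Delta=2$, which requires $3k$
windows of $8$ vertices each.

The middle of a thread of length $\ell$ has $\ell-5$ vertices. It has
room for $\lfloor(\ell-15)/11\rfloor$ windows, each preceded by three
vertices of the middle that lie in no window, with at least ten further
vertices after the last window. For $\ell\geq50$ this number is at least
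$\max\{3,\ell/20\}$. In Theorem \ref{t1} the multigraph $G$ has at least
$k$ edges, and in Theorem \ref{t3} the lengths add up to $e\geq60k$. In
both cases we can choose $3k$ such windows. Cut them. Each middle now
begins with at least three fresh vertices and ends with at least ten,
and its used vertices form adjacent pairs separated by at least three
fresh vertices. The position $H^-$ has an even number of edges.

Let $u$ be a vertex of $G$, and let $v,w$ be two of its neighbours that
begin threads at $u$, with $w$ fresh. The merge $v\to w$ has degree $2$.
It detaches these two thread ends from $u$ and joins them to each other.
At the junction it leaves two adjacent used vertices, namely $w$ and the
vertex that followed $v$ on its thread. No middle is affected. Call this
operation a {\em splitting} at $u$.

In Theorem \ref{t1}, first remove the odd vertices. The single merges of
that procedure are splittings at the vertices $o_i'$, and its $k$-step
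moves one thread end, beginning with $c_i$, from $o_i'$ to $o_i$. The
conditions of Lemma \ref{lcomp} on this step hold.

In both theorems every remaining vertex of $G$ now has even degree. All
its neighbours are fresh, except for the neighbour $c_i$ of $o_i$.
Isolate all vertices of $G$ by splittings, letting $c_i$ play the role
of $v$. What remains, apart from isolated vertices, is a disjoint union
of sparse cycles. Each of them contains a whole middle, and hence ten
consecutive fresh vertices.

The number of edges is still even, so the odd cycles can be paired. For
each pair $C,C'$ choose ten consecutive fresh vertices on each cycle.
Let $a,v,b,c$ be the central four of those on $C$, and let $v',b'$ be
the central two of those on $C'$. Merge $v\to v'$ and then $b\to b'$.
Both merges have degree $2$. They replace $C$ and $C'$ by a single cycle
of length $|C|+|C'|-2$, whose new used vertices are the adjacent pairs
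$a,v'$ and $c,b'$. This cycle is even and sparse.

All cycles can now be erased by Lemma \ref{lcyc}. By Lemma \ref{lcomp},
$H$ is $k$-reducible, and Theorem \ref{crit} gives the bound. \done

\pf{Proof of Theorem \ref{t2}, upper bound}
Here $k\leq m+1$, and the maximum degree of $H$ is at most $m+2$. We
apply Lemma \ref{lcomp} with $\Delta=2m+6$. Place the required windows
one after another at the beginning of the middle of the long thread.
Their total length is bounded in terms of $m$. Cut them, and then remove
the odd vertices. The conditions of Lemma \ref{lcomp} on the $k$-step
hold. All degrees are now even and at most $2m+4$, and the part
$s_0,s_1,\ldots,s_p$ of the middle that follows the windows is still
fresh.

Merge $s_1\to s_p$ and then $s_2\to s_{p-1}$. This detaches a cycle $Z$
whose only used vertices are the adjacent vertices $s_3$ and $s_{p-1}$.
Let $R$ be the rest of the position. All degrees in $R$ are even, and
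its number of edges is bounded in terms of $m$. The length of $Z$ is as
large as we wish if $L$ is large.

We cancel each nontrivial component of $R$ against a part of $Z$. Let
$w_1,w_2,\ldots,w_q,w_{q+1}=w_1$ be an Euler tour of the component. Let
$y_0,y_1,\ldots,y_{q+2}$ be consecutive fresh vertices of $Z$, separated
from the used vertices of $Z$ by at least three fresh vertices on each
side. For $i=1,\ldots,q+1$ in turn, merge $w_i\to y_i$, and give the
resulting vertex the name $w_i$. Thus a vertex is merged each time the
tour visits it.

By induction on $i$, after the $i$-th merge the first $i-1$ edges of the
tour and the edges $y_1y_2,\ldots,y_{i-1}y_i$ have disappeared, $w_1$ is
joined to $y_0$, and $w_i$ is joined to $y_{i+1}$, which is still fresh.
Indeed, the neighbours of $y_{i+1}$ are then $w_i$ and $y_{i+2}$, and
$w_{i+1}\neq w_i$. So the next merge is legal, and it cancels
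$w_iw_{i+1}$ against $w_iy_{i+1}$. Each of these merges has positive
even degree at most $\Delta$. At the end the component has disappeared,
and $y_1,\ldots,y_{q+1}$ have been replaced on $Z$ by the single vertex
$w_1$. The only new used vertices on $Z$ are $y_0$ and $w_1$.

If $L$ is large enough, this can be done for all components of $R$. Only
a sparse cycle remains. Its length is even, because the parity of the
number of edges has been preserved, so Lemma \ref{lcyc} erases it. Lemma
\ref{lcomp} and Theorem \ref{crit} complete the proof. \done

\section{Concluding remarks and open problems}

\begin{itemize}
\item
The results here do not settle Alon's question whether $d_H(n)=o(1)$ for
every $H$ with an even number of edges. In particular they say nothing
about $K_4$. The only merges available in a clique involve an isolated
vertex, so $K_4$ has no reduction.
\item
We made no attempt to optimize the constant $50$ in Theorem \ref{t1}.
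Matchings show that it cannot be replaced by $1$: the exponent for
$M_{2k}$ is $k$, while for its long subdivisions with an even number of
edges it is $2k$. We do not know whether paths of length at least $2$
always suffice.
\item
We were unable to remove the assumptions on distances and triangles from
Theorem \ref{t2}. Is $d_H(n)=\Theta(n^{-k})$ for every graph with an
even number of edges and $2k>0$ odd vertices, once one of its edges has
been subdivided sufficiently often? A simple case that we cannot decide
is the disjoint union of an edge and a long odd cycle.
\item
Theorem \ref{t3} determines the exponent only up to a constant factor.
It would be interesting to find its exact value for even cycles.
\item
A small test case for Question \ref{q1} is the tree $T$ with degrees
$3,2,1,1,1$. It is $1$-reducible and has four odd vertices, so
$\Omega(n^{-2})\leq d_T(n)\leq O(n^{-1})$. We do not know its order of
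magnitude.
\end{itemize}

\end{document}
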